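# Contact chaos of elastic strings in rolling contact: exact solutions with infinite entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical simulations by Gay-Balmaz and Putkaradze suggest that two linear strings with fixed ends become chaotic when they roll on each other without sliding. We prove that their model is chaotic. For strings of the same material and any lengths, at explicit offsets between the contact points, and at every positive energy, we construct exact solutions whose contact positions at equally spaced times form an arbitrary two-sided sequence in an interval. These solutions exist for all time and are uniquely determined by their initial data. They form a compact set on which the dynamics is the shift on $[-1,1]^{\mathbb Z}$, so the topological entropy is infinite. For equal strings with zero offset, the entropy is zero.

**Introduction.** Clamp two rough strings at their ends, lay one across the other, set them vibrating, and record at regular intervals where they touch. Each string obeys a linear wave equation, and no energy is supplied or lost. Which records can occur? We show that, within a certain range of positions, all of them can, and all at the same energy.

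Gay-Balmaz and Putkaradze [1,2] derived the equations of elastic rods in perfect rolling contact from the Lagrange–d'Alembert principle, which Vankerschaver had used for a rod rolling on a plane [3]. They isolated a model of two strings whose only nonlinearity is the motion of the contact. They reduced its periodic version to a scalar differential equation and a linear problem, and for fixed ends they reported *contact chaos*. To our knowledge, the evidence for it has remained numerical.

Chaos has been proved for wave equations with nonlinear boundary conditions that reduce to interval maps [4,5], for instance when the boundary both injects and absorbs energy. For several conservative wave equations, including Kirchhoff's, solutions are known to follow prescribed symbol sequences over long but finite times [6,7]. Here the energy is conserved, the solutions are exact, and the sequences are infinite in both directions.

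**Setup of the problem.** Let $u(x,t)$, $0\le x\le L_1$, and $v(y,t)$, $0\le y\le L_2$, vanish at the ends. For strings of the same material ($F=1$ and $G_1=G_2=G\neq0$ in [1]), the model is

$$u_{tt}-c^2u_{xx}+\lambda\delta_{s_1}=0,\qquad v_{tt}-c^2v_{yy}-\lambda\delta_{s_2}=0,\tag{1}$$

$$\dot s_1=Gu_t(s_1)=Gv_t(s_2)=\dot s_2 .\tag{2}$$

Here $s_1,s_2$ are the contact positions and $\lambda(t)$ is the contact force. We rescale to $c=G=1$, which leaves the unit of length free. The offset $d=s_2-s_1$ is constant. In the coordinate $x=y-d$, the second string occupies $[\ell-L_2,\ell]$ with $\ell=L_2-d$, and both contacts are at $x=s(t)$.

By a *solution* we mean a locally Lipschitz triple $(u,v,s)$ whose contact path is interior to both strings and subsonic: $|\dot s|\le{\rm const}<1$ on compact time intervals. D'Alembert's formula holds on each side of the path, so first derivatives have one-sided values for almost every $t$. Write $[f]$ for the right value minus the left one, and $\langle f\rangle$ for their mean. Continuity gives $[u_t]=-\dot s[u_x]$, and likewise for $v$. Then (1) gives

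$$\lambda=(1-\dot s^2)[u_x]=-(1-\dot s^2)[v_x].$$

The velocities therefore jump at a moving contact, and (2) needs an interpretation. The energy $E=\frac12\int(u_t^2+u_x^2)+\frac12\int(v_t^2+v_x^2)$ satisfies

$$\dot E=\lambda\big(\langle v_t\rangle-\langle u_t\rangle\big).$$

Reading the velocities in (2) as $\langle\cdot\rangle+b[\cdot]$ gives $\dot E=-2b\dot s\lambda^2/(1-\dot s^2)$. The energy conservation stated in [1] thus selects $b=0$, and the contact conditions are

$$[u]=[v]=0,\qquad [u_x]+[v_x]=0,\qquad \langle u_t\rangle=\langle v_t\rangle,\tag{3}$$

$$\dot s=\langle u_t\rangle .\tag{4}$$

Near the contact put $P=u+v$ and $M=u-v$, as in [1]. By (3), $P$ crosses the contact as a free wave, and (4) reads $2\dot s=P_t(s,t)$. Split $M_t$ into right- and left-moving parts. The conditions $[M_t]+\dot s[M_x]=0$ and $\langle M_t\rangle=0$ give

$$M^{\to}_{\rm out}=-\dot s\,M^{\to}_{\rm in}-(1+\dot s)M^{\leftarrow}_{\rm in},\qquad M^{\leftarrow}_{\rm out}=-(1-\dot s)M^{\to}_{\rm in}+\dot s\,M^{\leftarrow}_{\rm in}.$$

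Outgoing waves need a positive time to return from the ends, so these formulas can be applied in successive time steps. This proves the following property.

> **(S)** Given Lipschitz Cauchy data and any interior subsonic path, the wave equations with conditions (3) have exactly one solution. It is linear in the data and conserves $E$. For a short time, $P$ near the contact does not depend on the path.

A *state* is $(u,v,u_t,v_t,s)$, with the topology of $(H_0^1)^2\times(L^2)^2\times\mathbb R$. We give $[-1,1]^{\mathbb Z}$ the product topology.

**Theorem.** *Let $L_1,L_2>0$, let $J\ge2$ be an integer, and let $d=L_2-L_1/J$. For every $E>0$ there are numbers $\tau,\varepsilon,s_*>0$ and a continuous injection $a\mapsto X_a$ of $[-1,1]^{\mathbb Z}$ into the states of energy $E$ such that:*

1. *$X_a$ is the initial state of a solution defined for all $t\in\mathbb R$, and no other solution passes through any of its states.*
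2. *The state at time $\tau$ is $X_{a'}$, where $a'_j=a_{j+1}$.*
3. *$s(j\tau)=s_*+\varepsilon a_j$ for every $j\in\mathbb Z$.*

The simplest example is a pair of equal strings offset by half their length.

**Aligned strings: absence of chaos.** We first show that fixed ends alone do not produce chaos. Let $L_1=L_2=L$ and $d=0$. *On any compact invariant set where solutions are global and unique and the flow is continuous, the topological entropy is zero.*

In this case $P$ is a free wave on all of $[0,L]$, of period $2L$ in time. Take two solutions in the set with the same $P$, and suppose their contact paths meet at time $t_0$. Use (S) to evolve the data of the first solution at $t_0$ along the path of the second. The result has the same $P$, so it satisfies (4). By uniqueness, the two paths coincide.

The time-$2L$ map therefore has the successive factors

$$(u,v,u_t,v_t,s)\mapsto(P,P_t,s)\mapsto(P,P_t),$$

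and it is the identity on the last. On fibres of the first projection the motion is isometric, by (S). On fibres of the second it preserves the order of $s$, so an $(n,\epsilon)$-separated set has at most $1+nL/\epsilon$ points. Both kinds of fibre have zero entropy. For continuous maps of compact metric spaces, the entropy is at most that of a factor plus the supremum of the fibre entropies [8, Theorem 17]. Applying this twice proves the claim.

**Offset strings: exact solutions.** Now let $\ell=L_1/J$ and put $R=2\ell$, so that $2L_1=JR$. Fix $0<\sigma<1$ and $\rho>0$. Let $g:\mathbb R\to\{-\sigma,\sigma\}$ and a bounded function $\beta$ be measurable. Define a bi-Lipschitz increasing map $h$, and a path $s(t)$ parametrized by $z$, through

$$\int_{h(z)}^{z}(1+g)=\rho,\qquad t-s=z,\qquad t+s=h(z)+R.\tag{5}$$

Suppose the path is interior to both strings and, almost everywhere,

$$g(z)-g(z-R)=\beta(z)-\beta(z-JR),\tag{6}$$

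$$\beta(z)=\beta\big(h(z)-(J-1)R\big).\tag{7}$$

Put $\alpha=\beta-g-1$. *For a suitable constant $C$, the following is a solution:*

$$
\begin{aligned}
x\le s:\quad&u=Cx+\int_{t-x}^{t+x}\alpha, &&v=\frac{\rho}{L_2}(x-\ell)+\rho,\\
x\ge s:\quad&u=C(x-L_1)-\int_{t+x-JR}^{t-x}\beta,\quad&&v=\frac{\rho}{L_2}(x-\ell)+\int_{t+x-R}^{t-x}(1+g).
\end{aligned}\tag{8}
$$

The wave equations and end conditions hold by inspection, and $[v]=0$ by (5). Equations (6) and (7) give $\alpha(h+R)=\beta(z)-g(h)-1$, where $h=h(z)$. Hence, at the contact,

$$u_t^+=v_t^-=0,\qquad u_t^-=v_t^+=g(z)-g(h),\qquad [u_x]=-[v_x]=2+g(z)+g(h).$$

Differentiating (5) gives $h'=(1+g(z))/(1+g(h))$, and so

$$\dot s=\frac{g(z)-g(h)}{2+g(z)+g(h)}=\frac{g(z)-g(h)}2\in\{0,\pm\sigma\}.$$

The second equality holds because $g(h)=\pm g(z)$. Thus $\langle u_t\rangle=\langle v_t\rangle=\dot s$. Finally, $\frac{d}{dt}[u]=[u_t]+\dot s[u_x]=0$, and exactly one $C$ makes the constant $[u]$ vanish. This verifies (3) and (4).

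**Discrete equations for nested pulses.** Condition (7) is nonlinear, since $h$ depends on $g$. We now describe a family of functions on which it becomes exactly linear.

Choose a positive multiple $m$ of $J$ with $\ell/(m+1)<L_2$. Take the unit of length so that $R=m+1$; then $L_2>1/2$. Put

$$T=JR-m=(J-1)R+1.$$

Thus $R\equiv1$ and $T\equiv0$ modulo $J$, and $0<m<T$. Let $K>1$ be the largest value of $(1+p\sigma)/(1-p\sigma)$ over integers $p$ with $|p\sigma|<1$. Fix

$$0<\kappa<\frac1{4K},\qquad 0<w<\min\big(\tfrac12,\,L_2-\tfrac12\big),\qquad\theta\in\mathbb R .$$

For $n\in\mathbb Z$, call $(n-w,n+w)$ the $n$th *packet*. For each *level* $k\ge1$, let $I_{k,n}$ be the open interval with centre $n+q_{k,n}$ and half-length $w(1-\kappa^k)$. The displacements $q_{k,n}$ are our unknowns. If

$$|q_{k,n}|\le \tfrac14 w\kappa^k,\tag{9}$$

the intervals $I_{1,n}\subset I_{2,n}\subset\cdots$ are strictly nested and exhaust the packet. Call $I_{k,n}\setminus I_{k-1,n}$ its $k$th *shell*, with $I_{0,n}=\emptyset$.

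Set $g_k=(-1)^{k-1}\sigma$ and

$$Z_k=\begin{cases}J\mathbb Z,&k\equiv1\pmod 3,\\ 1+J\mathbb Z,&k\equiv2\pmod3,\\ \emptyset,&k\equiv0\pmod3.\end{cases}$$

Between packets put $g=-\sigma$ and $\beta=\theta$. On packet $n$ put

$$g(z)=g_1-2\sum_{k\ge1}g_k\mathbf 1[z\notin I_{k,n}],\qquad \beta(z)=-2\sum_{k:\,n\in Z_k}g_k\mathbf 1[z\notin I_{k,n}].\tag{10}$$

Both sums are finite at each point, and $g=g_k$ on shell $k$. The signs in the second sum alternate because $g_{k+3}=-g_k$, so $|\beta|\le2\sigma$ on packets. Physically, the ends of $I_{k,n}$ are corners travelling along the strings. The contact reflects them when $n\in Z_k$ and transmits them otherwise.

Call $\int(1+g)$ the weighted length. The weighted lengths of $I_{k,n}$ and of the whole packet depend on neither $n$ nor the displacements. Take $\rho=\int_{-1/2}^{1/2}(1+g)$. Then $h(z)=z-1$ between packets, and $h$ maps packet $n$ onto packet $n-1$, preserving weighted length. In particular $|s-m/2|\le w$, so the path is interior to both strings.

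For $z$ in the left part of shell $k$, or anywhere in shell $1$ if $k=1$,

$$\int_{n-w}^z(1+g)=(1+g_k)(z-n+w)-2\sum_{l\ge k}g_l\,(w\kappa^l+q_{l,n}).\tag{11}$$

Define

$$Y_{k,n}=-2\sum_{l\ge k}g_l\,(q_{l,n}-q_{l,n-1}).\tag{12}$$

*Conditions (6) and (7) hold whenever the displacements obey (9) and the linear equations*

$$q_{k,n}=q_{k,n-R}\qquad(n\notin Z_k),\tag{13}$$

$$(1+g_k)(q_{k,n}-q_{k,n-1})=-Y_{k,n}\qquad(n\in Z_k).\tag{14}$$

Between packets there is nothing to check. Since $R\equiv 1\pmod J$, equation (13) says that $q_{k,n+lR}=q_{k,n}$ for $n\in Z_k$ and $0\le l\le J-1$. Applying this at $n-JR$ and at $n-T$ gives

$$q_{k,n-R}=q_{k,n-JR},\qquad q_{k,n-1}=q_{k,n-T}\qquad(n\in Z_k).\tag{15}$$

Now (6) holds level by level in (10). For $n\notin Z_k$, level $k$ contributes zero to both sides, by (13). For $n\in Z_k$, its contributions agree by the first identity in (15).

For (7), let $n\in Z_k$. By (11) and (14), $h$ takes the left end of $I_{k,n}$ to the left end of $I_{k,n-1}$. The two intervals have equal weighted lengths, so $h(I_{k,n})=I_{k,n-1}$. By the second identity in (15), $z\in I_{k,n}$ if and only if $h(z)-(J-1)R\in I_{k,n-T}$. Since $T\equiv0\pmod J$, this proves (7).

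We can also read off the contact position. Let $y_n=Y_{1,n}/(2+2\sigma)$. By (9), $|y_n|\le w/6$, so $n-y_n\in I_{1,n}$ and $n-1+y_n\in I_{1,n-1}$. Equation (11) then gives $h(n-y_n)=n-1+y_n$, and (5) yields

$$s\Big(n+\frac m2\Big)=\frac m2+\frac{Y_{1,n}}{2(1+\sigma)}.\tag{16}$$

**Prescribing the motion of the contact.** We need many solutions of (13) and (14) that stay bounded in $n$ and decay rapidly in $k$. Definition (12) is equivalent to

$$Y_{k+1,n}=Y_{k,n}+2g_k(q_{k,n}-q_{k,n-1}),\qquad \lim_{k\to\infty}Y_{k,n}=0.\tag{17}$$

We seek complex solutions $Y_{k,n}=e^{i\omega n}\hat Y_k^{\,n\bmod J}$ with $e^{i\omega T}\ne1$. On levels with $Z_k=\emptyset$, take $q_{k,n}=0$. If $Z_k=r+J\mathbb Z$, equations (13) and (14) are solved by

$$q_{k,n+lR}=-\frac{e^{i\omega n}\,\hat Y_k^{\,r}}{(1+g_k)(1-e^{-i\omega T})}\qquad(n\in Z_k,\ 0\le l\le J-1).\tag{18}$$

Substitution in (17) gives

$$\hat Y_{k+1}^{\,r+l}=\hat Y_k^{\,r+l}+\Big(\frac{1-g_k}{1+g_k}-1\Big)\gamma_l\,\hat Y_k^{\,r},$$

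where $\gamma_0=1$ and

$$\gamma_l=e^{-i\omega lR}\,\frac{1-e^{i\omega m}}{1-e^{-i\omega T}}\qquad(1\le l\le J-1).$$

Only the components $(\hat Y^0,\hat Y^1)$ enter (18), and they satisfy a closed recursion. Put $D=(1-\sigma)/(1+\sigma)$ and

$$\Pi_0=\begin{pmatrix}1&0\\ \gamma_1&0\end{pmatrix},\quad \Pi_1=\begin{pmatrix}0&\gamma_{J-1}\\0&1\end{pmatrix},\quad A={\rm Id}+(D-1)\Pi_0,\quad B={\rm Id}+(D^{-1}-1)\Pi_1 .$$

Since $\Pi_0$ and $\Pi_1$ are projections, levels $1,\dots,6$ act by $A,\,B,\,{\rm Id},\,A^{-1},\,B^{-1},\,{\rm Id}$, and this pattern repeats. The transfer matrix over six levels is therefore $H=B^{-1}A^{-1}BA$, with $\det H=1$.

To find its trace, use $JR=m+T$ to obtain

$$\Gamma:=\gamma_1\gamma_{J-1}=\frac{\sin^2(m\omega/2)}{\sin^2(T\omega/2)} .$$

Direct multiplication gives $\det(\Pi_0\Pi_1-\Pi_1\Pi_0)=\Gamma(1-\Gamma)$. Since $\det(AB)=1$, we also have $\det(AB-BA)=\det({\rm Id}-H)=2-\operatorname{tr}H$. Hence

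$$\operatorname{tr}H=2+\frac{16\sigma^4}{(1-\sigma^2)^2}\,\Gamma(\Gamma-1).\tag{19}$$

Because $0<m<T$, this trace tends to $+\infty$ as $\omega\to2\pi/T$. So there is a compact interval $\Omega$ of positive length, near $2\pi/T$ but not containing it, on which $H$ has a simple eigenvalue

$$0<\nu(\omega)<\kappa^{12}.$$

The first component of its eigenvector is nonzero. Otherwise $e=(0,1)^{\mathsf T}$, which is fixed by $A$, would satisfy $A^{-1}Be=\nu Be$. This is impossible, since the eigenvalues of $A^{-1}$ are $1$ and $D^{-1}>1$.

Take $(\hat Y_1^0,\hat Y_1^1)$ to be this eigenvector, normalized by $\hat Y_1^0=1$. It is smooth on $\Omega$, and every six levels multiply it by $\nu$. The limit in (17) therefore holds for $n\equiv0,1\pmod J$, which are the only residues used in (14). Thus (18) solves (13) and (14). Moreover, $e^{-i\omega n}q_{k,n}(\omega)$ is $J$-periodic in $n$, and it and its first two $\omega$-derivatives are $O(\kappa^{2k})$, uniformly on $\Omega$.

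Choose a multiple $N$ of $J$ with $2\pi/N<|\Omega|$. Choose a smooth $\chi$, supported in the interior of $\Omega$, with $\sum_{p\in\mathbb Z}\chi(\omega+2\pi p/N)=N/2\pi$. This is Nyquist's interpolation condition: $\int\chi\, e^{i\omega jN}d\omega$ equals $1$ for $j=0$ and vanishes for all other integers $j$. Set

$$q^0_{k,n}=\operatorname{Re}\int\chi(\omega)\,q_{k,n}(\omega)\,d\omega .$$

This real solution has $Y_{1,0}=1$ and $Y_{1,jN}=0$ for $j\neq0$. Two integrations by parts give $|q^0_{k,n}|\le{\rm const}\cdot\kappa^{2k}/(1+n^2)$.

Equations (12)–(14) are invariant under $n\mapsto n+N$. For any $a\in[-1,1]^{\mathbb Z}$, they are therefore solved by

$$q_{k,n}=2(1+\sigma)\,\varepsilon\sum_{j\in\mathbb Z}a_j\,q^0_{k,n-jN}.\tag{20}$$

Fix $\varepsilon>0$ so small that $|q_{k,n}|\le w\kappa^{2k}/8$ for all $a$. Then (9) holds, and (8) is a solution for all time. By (16),

$$s\big(jN+\tfrac m2\big)=\tfrac m2+\varepsilon a_j\qquad(j\in\mathbb Z).\tag{21}$$

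**Uniqueness.** These solutions have infinitely many corners, so we must check that their initial data determine them. Suppose another solution shares a state with one of them, and let $t_1$ be the last time up to which the two agree.

By (6) and (8), $P_t=\alpha(t+x)-\alpha(t-x)$ on both sides of the contact. By (S), for a short time after $t_1$ both contact paths satisfy

$$2\dot s=\alpha(\eta)-\alpha(\xi),\qquad \xi=t-s,\quad\eta=t+s,\tag{22}$$

and it suffices to show that the paths coincide.

If $\xi(t_1)$ is not the left end of a packet, neither is $\eta(t_1)=h(\xi(t_1))+R$. Then $\alpha$ is constant immediately to the right of both points, and (22) determines the path.

Otherwise $\xi(t_1)$ and $\eta(t_1)$ are the left ends of packets $n$ and $n+m$. Since $J$ divides $m$, the function $\alpha$ takes the same value $\alpha_k$ on shell $k$ of both packets. By (10), $\alpha_{k+1}-\alpha_k\in\{0,\pm2\sigma\}$. Any subsonic solution of (22) thus has $\dot s\in\sigma\mathbb Z$, and so $K^{-1}\le d\eta/d\xi\le K$. The distances of $\eta$ and $\xi$ from the two left ends then have a ratio between $K^{-1}$ and $K$.

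By (9), the left end of $I_{k,n}$ lies at a distance between $\frac34w\kappa^k$ and $\frac54w\kappa^k$ from that of its packet. If the shell numbers of $\xi$ and $\eta$ differed by two or more, one distance would exceed the other by a factor of at least $3/(5\kappa)>K$. So the shell numbers differ by at most one, and $\dot s\in\{0,\pm\sigma\}$. For these three values the equation separates:

$$\frac{d\eta}{d\xi}=\frac{1+\dot s}{1-\dot s}=D^{-\dot s/\sigma}=\frac{W'(\xi)}{W'(\eta)},\qquad W(z)=\int_0^zD^{\alpha/(2\sigma)} .$$

Hence $W(\eta)-W(\xi)$ is constant. Since $W$ is strictly increasing, the path is again determined. In both cases the solutions agree beyond $t_1$, a contradiction. The same argument at the right ends of the packets gives uniqueness backward in time.

**Contact chaos.** Move the origin of time to $t=m/2$. Let $X_a$ be the state at that instant, and put $\tau=N$ and $s_*=m/2$. Statements 1 and 3 of the theorem have been proved, and together they show that $a\mapsto X_a$ is injective. Shifting $a$ translates $g$ and $\beta$ by $N$, which gives statement 2.

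For continuity, let $a$ converge coordinatewise. Each $q_{k,n}$ converges by (20), so $g$ and $\beta$ converge boundedly almost everywhere. Then $h$ and $s$ converge locally uniformly, and $C$ converges. By (8), $X_a$ converges in the energy norm.

The energy of $X_a$ is thus a continuous shift-invariant function of $a$. The shift has a dense orbit, so this function is constant. It remains to give it the prescribed value $E$.

First take $\theta=0$ and let $w\to0$. Then $g\to-\sigma$ and $\beta\to0$ locally in $L^2$, and (8) tends to the equilibrium with $s=m/2$ and $[u_x]=-[v_x]=2(1-\sigma)$. The energy of that equilibrium is at most $(1-\sigma)^2(L_1+L_2)/2$. Choosing $\sigma$ close to $1$, and then $w$ small, makes the energy of our solutions less than $E$.

Now vary $\theta$. This adds to $u$ a multiple of a fixed nonzero free wave. The energy is therefore a quadratic polynomial in $\theta$ with positive leading coefficient, and it equals $E$ for some $\theta$. This completes the proof of the theorem. ∎

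The time-$\tau$ map on the compact set $\{X_a\}$ is conjugate to the shift on $[-1,1]^{\mathbb Z}$. It is therefore topologically mixing, has dense periodic points, and depends sensitively on the initial state. It contains the full shift on any finite number of symbols, so its topological entropy is infinite. Taking the $a_j$ independent and uniformly distributed gives an invariant measure under which the sampled contact position is white noise.

Fast motion is not required. With $\theta=0$, formula (8) gives $|u_t|\le6\sigma$, $|v_t|\le2\sigma$ and $|\dot s|\le\sigma$. Taking $\sigma$ small produces chaos with uniformly small velocities in prestressed strings.

The mechanism is visible when (14) is rewritten as

$$(1-g_k)(q_{k,n}-q_{k,n-1})=2\sum_{l>k}g_l\,(q_{l,n}-q_{l,n-1}).\tag{23}$$

Each level is driven by the finer ones, and (19) expresses the resonant amplification of their displacements on the way to level one. This is the mechanism of Rolewicz's weighted backward shift [9]. The construction of chaotic orbits from a continuum of oscillatory modes is also known from linear dynamics [10]. What is specific here is that the nonlinear rolling problem contains such a linear system exactly.

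Equation (23) also shows that finitely many corners suffice over finite times. In the norm $\sup_k\kappa^{-k}|q_k|$, its right side divided by $1-g_k$ acts on the increments with norm at most $2\sigma\kappa/((1-\sigma)(1-\kappa))<1/3$. So (13) and (23) determine $q_{\cdot,n}$ as a bounded linear function of $q_{\cdot,n-1}$ and $q_{\cdot,n-R}$.

Given a bounded time interval, choose $n_0$ well before it, set the displacements with $k>k_0$ to zero for $n\le n_0$, and solve forward. Those displacements stay zero. On any fixed finite range of $n$, the error in the above norm is $O(\kappa^{k_0})$, so (9) persists for large $k_0$. The levels $k>k_0$ can then be omitted from (10) without affecting the verification of (6) and (7). Hence, on every bounded time interval, each of our solutions is a limit of exact piecewise affine solutions with finitely many corners.

The theorem concerns the string model in which contact chaos was reported, for strings of the same material and the offsets $L_2-L_1/J$. It does not decide whether typical smooth initial data are chaotic, and it does not cover other offsets or the full nonlinear rod equations.

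**References**

[1] F. Gay-Balmaz and V. Putkaradze, Dynamics of elastic rods in perfect friction contact, *Phys. Rev. Lett.* **109**, 244303 (2012); arXiv:1207.3540.

[2] F. Gay-Balmaz and V. Putkaradze, Dynamics of elastic strands with rolling contact, *Physica D* **294**, 6–23 (2015).

[3] J. Vankerschaver, A class of nonholonomic kinematic constraints in elasticity, *J. Phys. A* **40**, 3889 (2007); arXiv:math-ph/0604064.

[4] G. Chen, S.-B. Hsu and J. Zhou, Chaotic vibrations of the one-dimensional wave equation due to a self-excitation boundary condition. Part I: Controlled hysteresis, *Trans. Amer. Math. Soc.* **350**, 4265 (1998).

[5] A. N. Sharkovsky, E. Yu. Romanenko and V. V. Fedorenko, One-dimensional bifurcations in some infinite-dimensional dynamical systems and ideal turbulence, *Regul. Chaotic Dyn.* **11**, 319–328 (2006).

[6] F. Giuliani, M. Guardia, P. Martin and S. Pasquali, Chaotic-like transfers of energy in Hamiltonian PDEs, arXiv:2006.09309.

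[7] P. Baldi, F. Giuliani, M. Guardia and E. Haus, Effective chaos for the Kirchhoff equation on tori, arXiv:2303.00688.

[8] R. Bowen, Entropy for group endomorphisms and homogeneous spaces, *Trans. Amer. Math. Soc.* **153**, 401–414 (1971).

[9] S. Rolewicz, On orbits of elements, *Studia Math.* **32**, 17–22 (1969).

[10] W. Desch, W. Schappacher and G. F. Webb, Hypercyclic and chaotic semigroups of linear operators, *Ergodic Theory Dynam. Systems* **17**, 793–819 (1997).
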